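\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Ainf}{A_{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lm]{Remark}

\begin{document}

\title{Cyclic Chern--Simons Forms by Transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curved Banach $\Ainf$-algebra, total inner product, cyclic Chern--Simons form, superpotential, bounding cochain, transgression}
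\subjclass[2020]{18G70, 16E40 (Primary), 53D45 (Secondary)}

\begin{abstract}
We give a short proof of the theorem of Giterman and Solomon that the superpotential of a total inner product is natural and gauge invariant. We represent cyclic codifferential forms by cyclically invariant tensors. The cyclic Chern--Simons form then becomes the transgression of a single closed grouplike element. One variation formula yields the derivative of the superpotential, and its integral yields naturality, with an explicit primitive.

The proof covers curved Banach $\Ainf$-algebras over differential graded ground algebras, morphisms with constant term, and both strong and weak bounding cochains. We also determine exactly when the series defining the cyclic Chern--Simons form converges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The superpotential of a cyclic $\Ainf$-algebra takes gauge-invariant values on solutions of the Maurer--Cartan equation. For the Fukaya algebra of a Lagrangian, these values generate open Gromov--Witten invariants \cite{Fu,ST}. Cho and Lee \cite{CL} extended the superpotential to strong homotopy inner products, and Haney \cite{Ha} used this extension for curved algebras. Giterman and Solomon \cite{GS} introduced the more general \textbf{total inner products}. These are functionals on a total complex of cyclic codifferential forms, and the superpotential is their value on a chain $G(b)$, the \textbf{cyclic Chern--Simons form}. The main theorem of \cite{GS} says that this superpotential is natural up to exact terms, and that on bounding cochains it is closed and gauge invariant. We reprove this theorem, its chain-level version, and the formula for the derivative.

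In \cite{GS}, the chain $G(b)$ is produced by exponentiating a contraction operator. Its properties are derived from the functoriality of cyclization, a Cartan calculus, and a formal Poincar\'e lemma. The contraction is not defined when the ground algebra has a non-zero differential, so a restriction of scalars is needed as well. The derivative is found by a further argument with K\"ahler differentials. We replace all of this by two steps.

First, summing over rotations identifies cyclic words with cyclically invariant tensors. It turns cyclized operators into ordinary coderivations and coalgebra morphisms, so every calculation can be made in a tensor coalgebra. Second, if $F(b)$ is the Maurer--Cartan curvature of an arbitrary element $b$, the Bianchi identity says that the geometric series
\[
E(b)=\sum_{n\geq 0}\bigl(b+\ul{F(b)}\bigr)^{\otimes n}
\]
is closed. We have
\[
G(b)=\ul{1}+\pi\int_0^1E(sb)\,\ul{b}\,E(sb)\,ds,
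\]
where $\pi$ discards the forms of degree at most one. The theorems follow from the Leibniz rule and the fundamental theorem of calculus.

The ideas behind both steps have a history. Quillen \cite{Q1} realized the cyclic complex inside the bar construction and did Chern--Weil theory there, and Khalkhali \cite{Kh} carried this approach to cyclic homology over to $\Ainf$-algebras. As noted in \cite[Section 7]{GS}, Herscovich \cite{He} defines cyclic codifferential forms using invariants. Transgression along a ray and the variation formula go back to Chern and Simons \cite{CS}. For the noncommutative Weil algebra see \cite{Q2,Cr}, and for Weil algebras of $L_\infty$-algebras see \cite{SSS}. Cho and Lee \cite[Section 3]{CL} deduce naturality from a derivative formula, a strategy they attribute to Kajiura. The closest precedent for our argument is in the two remarks ending \cite[Section 10.9]{GS}. They state the chain-level variation formula \eqref{eq:variation} with an unspecified primitive, and verify its lowest component by direct expansion. What we add is the use of $E(b)$, which proves that formula in all degrees at once and reduces the other assertions to the same few identities. We do not revisit the comparisons between models of cyclic homology in \cite{GS}, or the results on traces.

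\subsection{Statement of Main Results}\label{sec:statement}
Fix a field $\Bbbk$ of characteristic zero with the trivial norm. Modules are $\mathbb{Z}$-graded and complete for a non-Archimedean norm, and $\oplus$ and $\otimes$ are completed. A ground algebra $(R,d)$ is a differential graded-commutative Banach $\Bbbk$-algebra. The definitions below are those of \cite{GS}, with the signs used in \cite[Section 10]{GS}. Appendix~\ref{app:signs} converts them to the signs used in the introduction of \cite{GS}.

\subsubsection{$\Ainf$-Algebras, Bounding Cochains and Gauge Equivalence}
For an $R$-module $V$, let $T(V)=\bigoplus_{n\geq0}V^{\otimes n}$ be the tensor coalgebra over $R$. We write tensor products by juxtaposition and call $n$ the weight. For a map $g$ between tensor coalgebras, $g_\bullet$ is its composite with the projection to weight one, and $g_n$ is the restriction of $g_\bullet$ to weight $n$. We abbreviate $g_0(1)$ to $g_0$. An element $x\in V^0$ is \textbf{topologically nilpotent} if $\nrm{x^{\otimes n}}\to0$. We then write $x\in\check V$ and $e^x=\sum_{n\geq0}x^n$.

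A \textbf{Banach $\Ainf$-algebra} $\cA=(A,\mu)$ over $(R,d)$ is given by a degree one coderivation $\mu$ of $T(A)$ with
\[
\mu(rx)=dr\,x+(-1)^{|r|}r\mu(x),\qquad \mu^2=0,\qquad \nrm{\mu}\leq1,\qquad\nrm{\mu_0}<1 .
\]
Let $\cB=(B,\nu)$ be another one, over $(S,d_S)$. A \textbf{morphism} $f\colon\cA\to\cB$ is a contractive coalgebra morphism $T(A)\to T(B)$, linear over a contractive morphism $f_\base$ of ground algebras, with $f\mu=\nu f$ and $\nrm{f_0}<1$. A \textbf{unit} is an element $e\in A^{-1}$ with $\nrm e\leq1$ and $\mu_2(e,a)=(-1)^{|a|+1}\mu_2(a,e)=a$, such that every other $\mu_n$ vanishes when one input is $e$. A \textbf{unital} morphism has $f_1(e)=e$, and its higher components vanish when one input is $e$.

For $b\in\check A$, put
\[
F(b)=\mu_\bullet(e^b),\qquad f_\star(b)=f_\bullet(e^b).
\]
An element $b\in A^0$ with $\nrm b<1$ is a \textbf{strong bounding cochain} if $F(b)=0$. It is a \textbf{weak bounding cochain} if $F(b)=ce$ for some $c\in R^2$ with $dc=0$ and $\nrm c<1$.

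A \textbf{pseudoisotopy} between algebras $\cA_0,\cA_1$ over $S$ is a Banach $\Ainf$-algebra $\fA$ over some ground algebra, with morphisms $\ev^i\colon\fA\to\cA_i$ such that $\ev^0_\base$ and $\ev^1_\base$ are chain homotopic over $\Bbbk$. It is unital if the three algebras and both morphisms are. Bounding cochains $b_i$ of $\cA_i$ are \textbf{$\fA$-gauge-equivalent} if $b_i=\ev^i_\star(b)$ for a bounding cochain $b$ of $\fA$ of the same kind. In the weak case, $\ev^i_\base$ must also send the constant $c$ of $b$ to that of $b_i$.

\subsubsection{The Extended Total Complex}
Let $W=A\oplus\ul A$, where $\ul A=A[1]$. Thus $|\ul a|=|a|-1$ and $r\ul a=(-1)^{|r|}\ul{ra}$. The \textbf{line degree} of a word in $T(W)$ is its number of underlined letters. Let $q$ be the $R$-linear coderivation of $T(W)$ whose only component is $q_1(\ul a)=a$, $q_1(a)=0$. Extend $\mu$ to a coderivation $L$ of $T(W)$, and $f$ to a coalgebra morphism $\ff\colon T(W)\to T(B\oplus\ul B)$, by
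\begin{equation}\label{eq:Lf}
L_\bullet(l\,\ul a\,l')=-(-1)^{|l|}\,\ul{\mu_\bullet(l\,a\,l')},\qquad
\ff_\bullet(l\,\ul a\,l')=(-1)^{|l|}\,\ul{f_\bullet(l\,a\,l')}
\end{equation}
for $l,l'\in T(A)$, and $L_\bullet=\ff_\bullet=0$ in line degree at least two. Put $D=L-q$. For $x\in W$, let $\sigma_x$ be the $R$-linear coderivation that inserts $x$; its only component is $(\sigma_x)_0=x$.

Let $\tau$ move the last letter of a word to the front. The module of \textbf{cyclic codifferential forms} is $T(W)/\operatorname{im}(1-\tau)$. A coderivation $\delta$ and a coalgebra morphism $g$ act on it by their \textbf{cyclizations}
\begin{equation}\label{eq:cyc}
\begin{aligned}
\delta_\cyc(x\,l)&=(-1)^{|\delta||x|}x\,\delta(l)+\sum_{l=l_1l_2l_3}\pm\,\delta_\bullet(l_3\,x\,l_1)\,l_2,\\
g_\cyc(x\,l)&=\sum_{l=l_1l_2l_3}\pm\, g_\bullet(l_3\,x\,l_1)\,g(l_2),
\end{aligned}
\end{equation}
where $x$ is a letter and $\pm$ is the sign of moving $l_3$ to the front. In weight zero, $\delta_\cyc=\delta$ and $g_\cyc(1)=1+\sum_{n\geq1}g_0^n/n$.

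Let $\cE(\cA)$ be the quotient of the cyclic codifferential forms by those of line degree at most one, with differential $D_\cyc$. The \textbf{extended total complex} $\cE^+(\cA)=R\,\ul1\oplus\cE(\cA)$ has one more free generator $\ul1$, of degree $-1$. We denote its differential by $D$, with
\[
D\ul1=-\sum_{k\geq2}\frac1k\,\ul{\mu_0}^{\,k}.
\]
When $\cA$ is unital, let $\mathcal N(\cA)$ be the closed span of the forms $(\sigma_{\ul e})_\cyc^k(x)$ with $k\geq2$ and $x$ of line degree zero. The \textbf{reduced} complex is $\cE^+_\red(\cA)=\cE^+(\cA)/\mathcal N(\cA)$.

The \textbf{cyclic Chern--Simons form} of $b\in\check A$ is
\begin{equation}\label{eq:G}
G(b)=\ul1+\sum_{k\geq2}\ \sum_{\substack{i_2,\dots,i_k\geq0\\ j_1,\dots,j_k\geq0}}
\frac{\ul b\,b^{j_1}\,\ul{\mu_{i_2}(b^{i_2})}\,b^{j_2}\cdots\ul{\mu_{i_k}(b^{i_k})}\,b^{j_k}}{1+\sum_r i_r+\sum_r j_r}.
\end{equation}
A morphism $f$ induces a map $f^+\colon\cE^+(\cA)\to\cE^+(\cB)$ over $f_\base$, given by $\ff_\cyc$ on $\cE(\cA)$ and by $f^+(\ul1)=G(f_0)$.

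The inner sum in \eqref{eq:G} always converges. So $G(b)$ lies in $\widehat\cE^+(\cA)$, where the hat means that the sum over line degrees is replaced by a product. Call $b$ \textbf{convergent} if $G(b)\in\cE^+(\cA)$. This is automatic when $\nrm b<1$ or $d=0$ (Lemma~\ref{lm:conv}). The statements in \cite{GS} presuppose it for every $b\in\check A$, but it can fail (Example~\ref{ex:div}). We therefore mention it where a statement would otherwise be undefined.

\subsubsection{The Superpotential and its Properties}
An $n$-dimensional \textbf{total inner product} is a contractive $R$-linear chain map $\phi\colon\cE^+(\cA)\to R[4-n]$. It is \textbf{unital} if it vanishes on $\mathcal N(\cA)$. Its \textbf{superpotential} is
\[
\Omega_\cA(b)=\phi(G(b))\in R^{3-n},
\]
defined for convergent $b$. A \textbf{morphism of total inner product algebras} is a morphism $f$ such that $\phi_\cB f^+-f_\base\phi_\cA$ takes values in $d_SS$. In a pseudoisotopy of such algebras, $\fA$ has a total inner product and both $\ev^i$ are morphisms in this sense. In the unital case, the total inner products are required to be unital too.

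\begin{thmx}[Naturality and Gauge Invariance of the Superpotential]\label{thm:A}
Let all algebras carry $n$-dimensional total inner products.
\begin{enumerate}
\item Let $f\colon\cA\to\cB$ be a morphism of total inner product algebras and let $b\in\check A$. If $\Omega_\cA(b)$ is defined, then so is $\Omega_\cB(f_\star b)$, and
\[
f_\base\bigl(\Omega_\cA(b)\bigr)-\Omega_\cB(f_\star b)\in d_S(S^{2-n}).
\]
\item If $b$ is a strong bounding cochain, or a weak one in the unital case, then $d\,\Omega_\cA(b)=0$.
\item Let $\fA$ be a pseudoisotopy (resp.\ unital pseudoisotopy) of total inner product algebras between $\cA_0$ and $\cA_1$. If $b_0,b_1$ are $\fA$-gauge-equivalent strong (resp.\ weak) bounding cochains, then $[\Omega_{\cA_0}(b_0)]=[\Omega_{\cA_1}(b_1)]$ in $H^{3-n}(S)$.
\end{enumerate}
\end{thmx}

\begin{thmx}[Derivative of the Superpotential]\label{thm:B}
Suppose that $d=0$. Let $\cB$ be the scalar extension of a total inner product algebra from $R$ to $R[[t]]$, where $t$ is even and $\nrm t<1$. For every $b\in\check B$,
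\[
\partial_t\,\Omega_\cB(b)=\sum_{k\geq2}\phi\Bigl(\ul{\partial_tb}\;e^b\,\bigl(\ul{F(b)}\,e^b\bigr)^{k-1}\Bigr).
\]
The right side is zero if $b$ is a strong bounding cochain.
\end{thmx}

\subsubsection{The Cyclic Chern--Simons Form}
Theorem~\ref{thm:A} comes from a statement about $G(b)$ alone. A pseudoisotopy is \textbf{$H\cE^+$-strong} if both $\ev^i$ induce isomorphisms on the cohomology of the ground algebras and of $\cE^+$. We then put $\mathfrak a=H((\ev^1)^+)\circ H((\ev^0)^+)^{-1}$. For unital pseudoisotopies, the same definitions with $\cE^+_\red$ give the notion of \textbf{$H\cE^+_\red$-strong}.

\begin{thmx}[Naturality and Gauge Invariance of the Cyclic Chern--Simons Form]\label{thm:C}
\leavevmode
\begin{enumerate}
\item For every morphism $f\colon\cA\to\cB$ and every $b\in\check A$,
\[
f^+G(b)=G(f_\star b)+DP(b;f),
\]
where $P(b;f)\in\widehat\cE(\cB)^{-2}$ is given by \eqref{eq:natural}. If $b$ is convergent, then $f_\star b$ is convergent and $P(b;f)\in\cE(\cB)^{-2}$.
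\item If $b$ is a strong (resp.\ weak) bounding cochain, then $G(b)$ is closed in $\cE^+(\cA)$ (resp.\ $\cE^+_\red(\cA)$).
\item Let $\fA$ be $H\cE^+$-strong (resp.\ $H\cE^+_\red$-strong). If $b_0,b_1$ are $\fA$-gauge-equivalent strong (resp.\ weak) bounding cochains, then $\mathfrak a[G(b_0)]=[G(b_1)]$.
\end{enumerate}
\end{thmx}

\subsection{Organization}
Section~\ref{sec:prelim} collects elementary facts about tensor coalgebras and parameters. Section~\ref{sec:invariant} passes from cyclic words to invariant tensors. Section~\ref{sec:transgression} contains the transgression argument and the proofs of the main theorems. Appendix~\ref{app:signs} compares sign conventions. No result of \cite{GS} is used in the proofs.

\subsection{Conventions and Notation}
Elements are homogeneous, and all signs follow the Koszul rule for the single grading of $W$. A word is an elementary tensor, and the empty word is $1$. We write $\widehat T(W)$ for the product of the line degree components of $T(W)$, and $\pi$ for the projection that discards line degrees zero and one.

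\section{Preliminaries}\label{sec:prelim}

In this section we record how coderivations and morphisms act on geometric series, and we set up differentiation and integration in a parameter.

\subsection{The Tensor Coalgebra}
A coderivation $\delta$ and a coalgebra morphism $g$ act on a word $l$ by the usual formulas
\begin{equation}\label{eq:words}
\delta(l)=\sum_{l=l_1l_2l_3}(-1)^{|\delta||l_1|}\,l_1\,\delta_\bullet(l_2)\,l_3,\qquad
g(l)=\sum_{m\geq0}\ \sum_{l=l_1\cdots l_m}g_\bullet(l_1)\cdots g_\bullet(l_m),
\end{equation}
in which subwords may be empty. The weight $n$ part of a tensor is obtained by applying the $n$-fold coproduct and projecting each factor to weight one. Hence an identity between coderivations, or one of the form $g\delta=\delta'g$, holds as soon as it holds on the ground algebras and after projection to weight one.

Let $x\in\check V$, $u,v\in V$ and $E=e^x$. Cutting $E$ in all possible ways gives $E\otimes E$. So \eqref{eq:words} yields
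\begin{equation}\label{eq:exp}
\delta(E)=E\,\delta_\bullet(E)\,E,\qquad g(E)=e^{g_\bullet(E)},\qquad g(EuE)=g(E)\,g_\bullet(EuE)\,g(E).
\end{equation}
In particular $g_\bullet(E)$ is topologically nilpotent. If $\delta_\bullet(E)=0$, only the subwords containing $u$ or $v$ contribute to the next two expressions:
\begin{equation}\label{eq:exp2}
\begin{aligned}
\delta(EuE)&=E\,\delta_\bullet(EuE)\,E,\\
\delta(EuEvE)&=\delta(EuE)\,vE+(-1)^{|\delta||u|}Eu\,\delta(EvE)+E\,\delta_\bullet(EuEvE)\,E.
\end{aligned}
\end{equation}
For $\delta=D$ and $g=\ff$, these formulas also hold in $\widehat T(W)$ when $x=b+\ul a$ with $b\in\check A$ and $a\in A^1$ arbitrary. Indeed, a fixed line degree involves only words with boundedly many letters other than $b$. The terms of the expansions therefore tend to zero and can be regrouped freely.

\subsection{Parameters}\label{sec:param}
Let $t$ be a variable of even degree with $0<\nrm t\leq1$. For a module $M$, let $M\langle t\rangle$ consist of the series $\sum_n m_nt^n$ with $\nrm{m_n}\nrm t^n\to0$. For $\nrm t<1$, the algebra $R\langle t\rangle$ is the one denoted $R[[t]]$ in Theorem~\ref{thm:B}. Extending the operations coefficientwise gives the scalar extension $\cA\langle t\rangle$ over $R\langle t\rangle$. Its tensor coalgebra is $T(A)\langle t\rangle$, and likewise for $W$ and $\cE^+$. The bounded even operator $\partial_t$ commutes with all coefficientwise maps and obeys the Leibniz rule on words. In particular,
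\begin{equation}\label{eq:dexp}
\partial_te^x=e^x\,(\partial_tx)\,e^x .
\end{equation}

A variable of integration always has degree zero and norm one. Then evaluation at $0$ and $1$, and the map $\int_0^1\sum_n m_nt^n\,dt=\sum_n m_n/(n+1)$, are contractive, because non-zero integers have norm one. They commute with coefficientwise maps, evaluation is multiplicative, and $\int_0^1\partial_tm\,dt=m(1)-m(0)$. On products such as $\widehat T(W)$, these operations are applied in each line degree.

\section{Cyclic Codifferential Forms as Invariant Tensors}\label{sec:invariant}

In this section we eliminate the cyclizations \eqref{eq:cyc}. We then check the identities implicit in the definitions of $\cE$ and $\mathcal N$.

\subsection{The Norm Operator}
Let $N=1+\tau+\dots+\tau^{n-1}$ in weight $n\geq1$, and let $N$ be the identity in weight zero. In weight $n\geq 1$, the operator $N/n$ is a contractive idempotent with kernel $\operatorname{im}(1-\tau)$ and image $\ker(1-\tau)$. Thus $N$ identifies cyclic words isometrically with invariant tensors. The first identity below extends the classical relation between the Hochschild and bar differentials; see \cite{Q1,Kh} and \cite[Section 6.1]{GS}.

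\begin{lm}[Cyclization is Restriction]\label{lm:norm}
We have $N\delta_\cyc=\delta N$ and $Ng_\cyc=gN$.
\end{lm}
\begin{proof}
In weight zero this is immediate, as $Ng_\cyc(1)=e^{g_0}=g(1)$. Fix a word $v=v_1\cdots v_n$ with $n\geq1$. A \emph{cutting} is a sequence $(B_1,\dots,B_m)$ of possibly empty lists whose concatenation is a rotation of $(1,\dots,n)$. Attach to it the term $\pm g_\bullet(v_{B_1})\cdots g_\bullet(v_{B_m})$, with the sign of that rotation.

By \eqref{eq:words}, $g(Nv)$ is the sum of the terms of all cuttings. By \eqref{eq:cyc}, $g_\cyc(v)$ is the sum over the cuttings with $1\in B_1$. The group $\mathbb Z/m$ rotates the cuttings of length $m$, and acts on their terms by $\tau$. The index $1$ lies in exactly one list. So the action is free, and each orbit contains exactly one cutting with $1\in B_1$. This proves $Ng_\cyc(v)=g(Nv)$.

For $\delta$, use the cuttings in which one list is marked and all the others have length one. The attached term applies $\delta_\bullet$ to the marked subword, with the Koszul sign, and keeps the other letters. The preceding paragraph applies without change.
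\end{proof}

From now on we identify cyclic codifferential forms with invariant tensors by $N$. By Lemma~\ref{lm:norm}, the maps $D$, $\ff$ and $\sigma_x$ preserve invariant tensors, and their restrictions are their cyclizations.

\subsection{The Differential and the Unit}

\begin{lm}\label{lm:complex}
We have $D^2=0$ and $\ff D=D\ff$. In the unital case, $D\mathcal N(\cA)\subseteq\mathcal N(\cA)$ and $\ff\,\mathcal N(\cA)\subseteq\mathcal N(\cB)$.
\end{lm}
\begin{proof}
Write $W=\Bbbk[\epsilon]\otimes_\Bbbk A$ and $\ul a=\epsilon a$, with $|\epsilon|=-1$ and $\epsilon^2=0$. By \eqref{eq:Lf}, the components of $L$ and $\ff$ are the $\epsilon$-multilinear extensions of those of $\mu$ and $f$. Extending the relations $\mu^2=0$ and $f\mu=\nu f$ in the same way gives $L^2=0$ and $\ff L=L\ff$. The map $q_1=\partial/\partial\epsilon$ has square zero and obeys the Leibniz rule for every such extension. That is, $q^2=0$, $qL+Lq=0$ and $q\ff=\ff q$. The first assertion follows.

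Let $l$ be a word in $T(W)$. By the unit axioms, $D_\bullet(\sigma_{\ul e}\,l)$ is $-e$ if $l=1$, is $-\ul a+\ul a=0$ if $l=a\in A$, and vanishes otherwise. Similarly, $\ff_\bullet(\sigma_{\ul e}\,l)$ is $\ul e$ if $l=1$ and vanishes otherwise. Since $(\sigma_x)_\bullet$ vanishes in positive weight, projection to weight one gives
\[
[D,\sigma_{\ul e}]=-\sigma_e,\qquad[\sigma_e,\sigma_{\ul e}]=0,\qquad\ff\,\sigma_{\ul e}=\sigma_{\ul e}\,\ff .
\]
Hence $D\sigma_{\ul e}^kx=\sigma_{\ul e}^kDx-k\,\sigma_{\ul e}^{k-1}\sigma_ex$ and $\ff\,\sigma_{\ul e}^kx=\sigma_{\ul e}^k\ff x$. If $x$ is invariant of line degree zero, then so are $Dx$, $\sigma_ex$ and $\ff x$. For $k=2$, the term $\sigma_{\ul e}\sigma_ex$ has line degree one and so is zero in $\cE$. This proves the second assertion.
\end{proof}

\section{Transgression and the Superpotential}\label{sec:transgression}

In Section~\ref{sec:chains} we construct $E(b)$ and prove three identities for its derivatives. In Section~\ref{sec:cs} we integrate them. Both sections work in $\widehat T(W)$ and apply to all $b\in\check A$. Section~\ref{sec:conv} treats convergence over line degrees, and Section~\ref{sec:proofs} deduces the main theorems.

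\subsection{Construction of Canonical Chains}\label{sec:chains}
For $b\in\check A$, put
\[
w(b)=b+\ul{F(b)}\in W^0,\qquad E(b)=e^{w(b)}=\sum_{k\geq0}e^b\bigl(\ul{F(b)}\,e^b\bigr)^k\in\widehat T(W).
\]
The $k$-th summand has line degree $k$. We omit the argument $b$ when it is fixed.

\begin{lm}[Bianchi Identity]\label{lm:bianchi}
We have $D_\bullet(E)=0$, $DE=0$, and $\ff E(b)=E(f_\star b)$.
\end{lm}
\begin{proof}
The maps $D_\bullet$ and $\ff_\bullet$ see only the part $e^b+e^b\ul Fe^b$ of $E$. Since $e^bFe^b=\mu(e^b)$ by \eqref{eq:exp}, we get
\begin{align*}
D_\bullet(E)&=F-F-\ul{\mu_\bullet\mu(e^b)}=0,\\
\ff_\bullet(E)&=f_\star b+\ul{f_\bullet\mu(e^b)}=f_\star b+\ul{\nu_\bullet(e^{f_\star b})}=w(f_\star b).
\end{align*}
Now apply \eqref{eq:exp}.
\end{proof}

Suppose that variables have been adjoined to the algebras and to $f$ as in Section~\ref{sec:param}. Let $\partial$ and $\partial'$ be derivatives with respect to these variables. The letters $u=\ul{\partial b}$ and $v=\ul{\partial'b}$ are odd and $w$ is even, so summing over rotations gives invariant tensors
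\begin{equation}\label{eq:alphabeta}
\begin{aligned}
\alpha_\partial(b)&:=N(uE)=EuE,\\
\beta_{\partial,\partial'}(b)&:=N(uEvE)=EuEvE-EvEuE .
\end{aligned}
\end{equation}

\begin{lm}[Transgression]\label{lm:trans}
We have
\[
D\alpha_\partial=-\partial E,\qquad
D\beta_{\partial,\partial'}=\partial'\alpha_\partial-\partial\alpha_{\partial'},\qquad
\ff\,\alpha_\partial(b)=\alpha_\partial(f_\star b).
\]
\end{lm}
\begin{proof}
The part of $EuE$ in line degree at most one is $e^bu\,e^b$. By \eqref{eq:Lf} and \eqref{eq:dexp},
\[
D_\bullet(EuE)=-\partial b-\ul{\mu_\bullet(\partial e^b)}=-\partial w,\qquad
\ff_\bullet(EuE)=\ul{f_\bullet(\partial e^b)}=\ul{\partial(f_\star b)} .
\]
With Lemma~\ref{lm:bianchi}, the second formula and \eqref{eq:exp} give the last identity of the lemma. The first formula and \eqref{eq:exp2} give $D(EuE)=-E(\partial w)E=-\partial E$. Since $D_\bullet$ vanishes on words with two underlined letters, \eqref{eq:exp2} also gives
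\[
D(EuEvE)=-(\partial E)vE+Eu(\partial'E),\qquad D(EvEuE)=-(\partial'E)uE+Ev(\partial E).
\]
The difference of these is $\partial'(EuE)-\partial(EvE)$, because $\partial'u=\partial v$.
\end{proof}

\subsection{The Cyclic Chern--Simons Form as an Integral}\label{sec:cs}
Let $s$ be a new variable of integration. The word in the numerator of \eqref{eq:G} occurs in $\ul b\,E(sb)$ with coefficient $s^{\sum i_r+\sum j_r}$. Integrating this coefficient produces the denominator. Also $N(\ul{\mu_0}^{\,k})=k\,\ul{\mu_0}^{\,k}$ and $w(0)=\ul{\mu_0}$. In terms of invariant tensors, the definitions of $G(b)$ and $D\ul1$ therefore read
\begin{equation}\label{eq:integral}
G(b)=\ul1+\pi\int_0^1\alpha_{\partial_s}(sb)\,ds,\qquad D\ul1=-\pi E(0).
\end{equation}

\begin{prop}[Differential, Variation and Naturality]\label{prop:G}
For $b\in\check A$, the following identities hold in $\widehat\cE^+$:
\begin{align}
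DG(b)&=-\pi E(b),\label{eq:DG}\\
\partial G(b)&=\pi\alpha_\partial(b)+DK_\partial(b),&K_\partial(b)&:=\pi\int_0^1\beta_{\partial_s,\partial}(sb)\,ds,\label{eq:variation}\\
f^+G(b)&=G(f_\star b)+DP(b;f),&P(b;f)&:=-\int_0^1K_{\partial_t}\bigl(f_\star(tb)\bigr)\,dt.\label{eq:natural}
\end{align}
\end{prop}
\begin{proof}
We use the three identities of Lemma~\ref{lm:trans} in turn. By the first,
\[
DG(b)=-\pi E(0)-\pi\int_0^1\partial_sE(sb)\,ds=-\pi E(b).
\]
By the second,
\[
\partial\alpha_{\partial_s}(sb)=\partial_s\alpha_\partial(sb)+D\beta_{\partial_s,\partial}(sb).
\]
Since $\alpha_\partial(sb)$ vanishes at $s=0$, integration gives \eqref{eq:variation}.

Finally, let $\gamma=f_\star(tb)$. This is a topologically nilpotent element of $B\langle t\rangle$ with $\gamma(0)=f_0$ and $\gamma(1)=f_\star b$. By the third identity, and then by \eqref{eq:variation} for $\gamma$,
\begin{align*}
f^+G(b)&=G(\gamma(0))+\int_0^1\pi\alpha_{\partial_t}(\gamma)\,dt\\
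&=G(\gamma(0))+\int_0^1\bigl(\partial_tG(\gamma)-DK_{\partial_t}(\gamma)\bigr)\,dt
=G(\gamma(1))+DP(b;f).\qedhere
\end{align*}
\end{proof}

These formulas also show that $\cE^+$ is a complex and that $f^+$ is a chain map. By Lemma~\ref{lm:complex} only the generator $\ul1$ needs checking, and Lemma~\ref{lm:bianchi} gives
\[
D^2\ul1=-\pi DE(0)=0,\qquad Df^+\ul1=-\pi E(f_0)=-\pi\,\ff E(0)=f^+D\ul1 .
\]
In the unital case, $D$ and $f^+$ descend to $\cE^+_\red$ by Lemma~\ref{lm:complex}.

\subsection{Convergence}\label{sec:conv}
If $\nrm b<1$, every geometric series above is formed from an element of norm less than one, so all our chains lie in $\cE^+$. This covers $f_0$ and all bounding cochains. The next lemma is needed only for elements of larger norm.

\begin{lm}\label{lm:conv}
An element $b\in\check A$ is convergent if and only if $w(b)$ is topologically nilpotent. This holds if $\nrm b<1$ or $d=0$. If $b$ is convergent, then so is $f_\star b$, and the chains $\pi\alpha_\partial(b)$, $K_\partial(b)$ and $P(b;f)$ lie in $\cE$.
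\end{lm}
\begin{proof}
Topological nilpotence is preserved by degree zero contractive maps that are linear over a morphism of ground algebras. It is also preserved by sums: permutations of tensor factors are isometries, so $\nrm{(x+y)^{\otimes n}}\leq\max_i\nrm{x^{\otimes i}}\,\nrm{y^{\otimes(n-i)}}$. The element $e^b-1$ of the module $T(A)$ is topologically nilpotent, since $\nrm{(e^b-1)^{\otimes n}}\leq\sup_{m\geq n}\nrm{b^m}$.

Write $(*)$ for the condition that $w(b)$ is topologically nilpotent. By weight, it is equivalent to $E(b)\in T(W)$. Thus $(*)$ passes from $b$ to $f_\star b$ by Lemma~\ref{lm:bianchi}. It also passes from $b$ to $sb$. Indeed,
\[
w(sb)=s\,w(b)+(1-s)\,\ul{\mu_0}+\sum_{i\geq2}(s^i-s)\,\ul{\mu_i(b^i)},
\]
where the second summand has norm less than one, and the third is the image of $e^b-1$ under a contractive $R$-linear map. So if $b$ satisfies $(*)$, then so do $sb$ and $sf_\star(tb)$. Concatenation and integration are contractive. Hence \eqref{eq:alphabeta} and \eqref{eq:integral} show that $G(b)\in\cE^+$, and that $\pi\alpha_\partial(b)$, $K_\partial(b)$ and $P(b;f)$ lie in $\cE$. Conversely, if $G(b)\in\cE^+$, then $E(b)\in T(W)$ by \eqref{eq:DG}.

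If $\nrm b<1$, then $\nrm{w(b)}<1$. If $d=0$, then $\mu_1$ is $R$-linear too, so $w(b)-\ul{\mu_0}$ is the image of $e^b-1$ under a contractive $R$-linear map. In both cases $(*)$ holds.
\end{proof}

\begin{ex}\label{ex:div}
Take $R=\Bbbk[\theta,z]$ with $|\theta|=1$, $|z|=2$ and $d\theta=z$. Let $A=Ra$ be free on a generator of degree $-1$, and give $R$ and $A$ the trivial norm. Let $\mu_1(ra)=(dr)a$ be the only operation. Then $b=\theta a$ satisfies $b\otimes b=0$, so $b\in\check A$. The line degree $k$ part of $G(b)$ is the invariant tensor $-\theta z^{k-1}\ul a^{\,k}$, which has norm one for every $k\geq2$. Thus $G(b)\notin\cE^+(\cA)$. The construction in \cite[Section 10.3.3]{GS} does not apply to this $b$, because $b$ is not topologically nilpotent over the algebra of cocycles $\Bbbk[z]$.
\end{ex}

\subsection{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
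Part (1) is \eqref{eq:natural} together with Lemma~\ref{lm:conv}.

For (2), we use \eqref{eq:DG}. If $F(b)=0$, then $\pi E(b)=0$. Suppose that $F(b)=ce$. The operator $\sigma_{\ul e}$ sends $e^b(\ul e\,e^b)^k$ to $(k+1)\,e^b(\ul e\,e^b)^{k+1}$, since it can insert $\ul e$ into any of the $k+1$ factors $e^b$. As $c$ is even and $e^b$ is invariant,
\[
\pi E(b)=\sum_{k\geq2}c^k\,e^b(\ul e\,e^b)^k=\sum_{k\geq2}\frac{c^k}{k!}\,\sigma_{\ul e}^k(e^b)\in\mathcal N(\cA).
\]

For (3), let $b$ be a bounding cochain of $\fA$ with $\ev^i_\star(b)=b_i$. By (2) the class $[G(b)]$ is defined, and by (1) its image under $(\ev^i)^+$ is $[G(b_i)]$. Hence $\mathfrak a[G(b_0)]=[G(b_1)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the definition of a morphism and Theorem~\ref{thm:C}(1), modulo $d_SS$ we have
\[
f_\base\,\Omega_\cA(b)\equiv\phi_\cB\bigl(f^+G(b)\bigr)=\Omega_\cB(f_\star b)+\phi_\cB\bigl(DP(b;f)\bigr)\equiv\Omega_\cB(f_\star b).
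\]
This proves (1). Part (2) follows by applying the chain map $\phi$ to Theorem~\ref{thm:C}(2).

For (3), take $b$ as in the preceding proof. Then $\Omega_\fA(b)$ is a cocycle by (2), and $\ev^i_\base$ sends its class to $[\Omega_{\cA_i}(b_i)]$ by (1). The maps $\ev^0_\base$ and $\ev^1_\base$ are homotopic, so they agree on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $d=0$, Lemma~\ref{lm:conv} shows that \eqref{eq:variation} with $\partial=\partial_t$ is an identity in $\cE^+(\cB)$, with $K_{\partial_t}(b)\in\cE(\cB)$. The map $\phi$ commutes with $\partial_t$ and satisfies $\phi D=0$. Hence $\partial_t\Omega_\cB(b)=\phi(\pi\alpha_{\partial_t}(b))$. By \eqref{eq:alphabeta}, the invariant tensor $\alpha_{\partial_t}(b)$ corresponds to the cyclic form $\ul{\partial_tb}\,E(b)$. The line degree $k$ part of this form is $\ul{\partial_tb}\,e^b(\ul{F(b)}\,e^b)^{k-1}$.
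\end{proof}

\begin{rem}
A total inner product that vanishes in all large line degrees extends to a chain map on $\widehat\cE^+$. The homotopy inner products of \cite{GS} are of this kind. For such total inner products, $\Omega$ is defined on all of $\check A$, and the proof of Theorem~\ref{thm:A}(1) applies to every $b\in\check A$, convergent or not.
\end{rem}

\appendix

\section{Sign Conversions}\label{app:signs}

The introduction of \cite{GS} uses a bigraded sign rule. We check that the resulting statements are equivalent to ours. The map $\Psi$ below is the one in \cite[Section 10.10]{GS}.

In the bigraded convention, $a$ and $\ul a$ have bidegrees $(0,|a|)$ and $(1,|a|)$. Exchanging bidegrees $(i,j)$ and $(i',j')$ costs $(-1)^{ii'+jj'}$, and the formulas \eqref{eq:Lf} carry no signs. A form $y$ of line degree $k$ enters the total complex through the $k$-fold shift $s_k$, and
\[
D(s_ky)=s_{k-1}\,qy+(-1)^ks_k\,L_\cyc y .
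\]

By the $A$-degree of a word we mean its degree after all underlines are erased. For a word $y$ of line degree $k$, let $p(y)$ be the sum, over the underlined letters, of the $A$-degree of the subword to the left of that letter. Put $\Phi(y)=(-1)^{p(y)}s_ky$. In the notation $\ul a=\epsilon a$, this is the Koszul isomorphism that moves the $k$ symbols $\epsilon$ to the front. So it is well defined, $R$-linear and isometric.

The table lists each elementary operation on $y$, the exponent of its sign in our convention, the change it causes in $p$, and the sum of the two modulo two. Here $h$ and $i$ are the $A$-degree and line degree of the subword to the left of the place where the operation acts, and $m=|a|$.
\[
\begin{array}{l|c|c|c}
\text{operation}&\text{our exponent}&\text{change in }p&\text{sum}\\ \hline
\text{erase an underline}&h+i&-h&i\\
\mu_\bullet\text{ on a subword without underline}&h+i&k-i&h+k\\
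\mu_\bullet\text{ on }l\,\ul a\,l'&h+i+1+|l|&k-i-1-|l|&h+k\\
f_\bullet\text{ on }l\,\ul a\,l'&|l|&-|l|&0\\
\text{insert }\ul e&0&h-(k-i)&h+i+k\\
\text{rotate a last letter }a&m(h+k)&km&mh\\
\text{rotate a last letter }\ul a&(m+1)(h+k-1)&(k-1)m-h&mh+k-1
\end{array}
\]
The last column is the exponent in the bigraded convention, with an additional $k$ for $L$ and $\sigma_{\ul e}$. So $\Phi$ intertwines $q$, $\ff$ and $\tau$ with their bigraded versions. It intertwines $L$ and $\sigma_{\ul e}$ with $(-1)^k$ times theirs. Cyclizations are composed of the same elementary operations, so the same holds for them.

Put $\Psi=(-1)^{k-1}\Phi$ in line degree $k$, and $\Psi(\ul1)=\ul1$. The extra sign turns $-q$ into $q$. For $a\in A$ of even degree, the cyclic forms $\ul a\,e^b(\ul F\,e^b)^{k-1}$ and $(\ul F\,e^b)^{k-1}\ul a\,e^b$ are equal in our convention. All words in the second have $p=k(k-1)/2$, as does $\ul{\mu_0}^{\,k}$. Therefore
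\begin{align*}
\Psi\bigl(\ul a\,e^b(\ul F\,e^b)^{k-1}\bigr)&=(-1)^{\frac{(k-1)(k-2)}2}s_k\bigl((\ul F\,e^b)^{k-1}\,\ul a\,e^b\bigr),\\
\Psi\bigl(-\ul{\mu_0}^{\,k}\bigr)&=(-1)^{\frac{k(k+1)}2}s_k\bigl(\ul{\mu_0}^{\,k}\bigr),
\end{align*}
and the first equality holds word by word. These are the signs in the formulas for $G(b)$, $\partial_t\Omega(b)$ and $D\ul1$ in the introduction of \cite{GS}. Thus $\Psi$ is an isometric isomorphism of extended total complexes that respects $G(b)$, $f^+$ and $\mathcal N$. It carries Theorems~\ref{thm:A}--\ref{thm:C} to the statements given there.

\end{document}
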